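\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[mathscr]{euscript}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Def}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\Vs}{V^s(\Omega\,|\,\BR^d)}
\newcommand{\Ts}{\mathscr{T}^s(\Omega^c)}
\newcommand{\Lt}{L^2(\Omega^c,\tau_s)}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

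\begin{document}
\title{A short proof of the robust nonlocal trace and extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grube and Hensiek identified the trace space of the energy space of the
fractional Laplacian on a bounded $C^{1,1}$-domain, with bounds that are
uniform as the order $s$ tends to $1$. We give a short, self-contained proof,
valid on Lipschitz domains. The trace bound follows from a one-dimensional
Hardy inequality, applied on every line. The extension is an explicit weighted
mean of the exterior datum. Neither step uses potential theory, Whitney cubes
or interpolation.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\BR^d$, $d\ge2$, be a bounded Lipschitz domain. The Dirichlet
problem
\[
 -\Delta u=0\text{ in }\Omega,\qquad u=g\text{ on }\partial\Omega
\]
has a solution of finite energy precisely when $g$ is the trace of a function
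in $H^1(\Omega)$. By the classical trace theorem, see Gagliardo \cite{Gag},
these traces form the space $H^{1/2}(\partial\Omega)$ of all
$g\in L^2(\partial\Omega)$ with
\[
 [g]_{H^{1/2}(\partial\Omega)}^2:=\int_{\partial\Omega}\int_{\partial\Omega}
 \frac{(g(x)-g(y))^2}{|x-y|^d}\,\sigma(\mathrm{d}x)\,\sigma(\mathrm{d}y)<\infty,
\]
where $\sigma$ is the surface measure.

For the fractional Laplacian $(-\Delta)^s$, $s\in(0,1)$, the datum $g$ is given
on all of $\Omega^c$, and the energy is
\[
 [u]_{\Vs}^2:=\frac{\kappa_{d,s}}{2}\iint\limits_{(\Omega^c\times\Omega^c)^c}
 \frac{(u(x)-u(y))^2}{|x-y|^{d+2s}}\di x\di y,\qquad
 \kappa_{d,s}:=\frac{2^{2s}\,s\,\Gamma(\frac{d+2s}{2})}{\pi^{d/2}\,\Gamma(1-s)}.
\]
The measurable functions $u:\BR^d\to\BR$ of finite energy form the space $\Vs$,
normed by $\norm{u}_{\Vs}^2:=\norm{u}_{L^2(\Omega)}^2+[u]_{\Vs}^2$. Grube and
Hensiek \cite{GH} described the restrictions of these functions to $\Omega^c$
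by an explicit norm. Their description is robust: the constants remain bounded
as $s\to1-$, and the norm tends to that of $H^{1/2}(\partial\Omega)$. The
statement involves only explicit integrals, whereas the proof rests on the
potential theory of stable processes.

\medskip
\textbf{Question:} Can the robust bounds be obtained by estimating these
integrals directly?

\medskip
We show that they can.

\subsection{Main results}
Put $d_x:=\dist(x,\partial\Omega)$ and, for $x,y\in\overline{\Omega}^{\,c}$,
\[
 \tau_s(x):=\frac{1-s}{d_x^s(1+d_x)^{d+s}},\qquad
 k_s(x,y):=\frac{(1-s)^2}
 {d_x^s(1+d_x)^s\,d_y^s(1+d_y)^s\,(|x-y|+d_xd_y+d_x+d_y)^d}.
\]

\begin{Def}[\cite{GH}]
The space $\Ts$ consists of the measurable $g:\Omega^c\to\BR$ for which
$\norm{g}_{\Ts}^2:=\norm{g}_{\Lt}^2+[g]_{\Ts}^2$ is finite, where
\[
 \norm{g}_{\Lt}^2:=\int_{\Omega^c}g(x)^2\tau_s(x)\di x,\qquad
 [g]_{\Ts}^2:=\int_{\Omega^c}\int_{\Omega^c}(g(x)-g(y))^2k_s(x,y)\di x\di y.
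\]
\end{Def}

\begin{theorem}\label{th:main}
Let $\Omega$ be a bounded Lipschitz domain. There is a constant $C=C(d,\Omega)$
such that the following holds for every $s\in(0,1)$.
\begin{enumerate}
\item The restriction $\Tr u:=u|_{\Omega^c}$ satisfies
\[
 \norm{\Tr u}_{\Ts}\le Cs^{-5/2}\norm{u}_{\Vs}\qquad\text{for all }u\in\Vs.
\]
\item There is a linear operator $\Ext:\Ts\to\Vs$ with
\[
 \norm{\Ext g}_{\Vs}\le C\norm{g}_{\Ts}\qquad\text{for all }g\in\Ts.
\]
\item $\Tr\circ\Ext=\mathrm{id}$.
\end{enumerate}
\end{theorem}

\begin{rem}
This contains the main theorem of Grube and Hensiek \cite[Theorem 1.2]{GH}.
There $\Omega$ is a $C^{1,1}$-domain, the trace bound is uniform for
$s\in(s_\star,1)$ with $s_\star>0$, and the extension bound is uniform for
$s\in(0,1)$. The example $u\equiv1$ shows that the constant in (1) has to blow
up as $s\to0$. We have not optimized the exponent $5/2$.
\end{rem}

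Both halves of the proof pass through the same mixed integral,
\begin{equation}\label{eq:C}
 \CC_s(u;G):=\iint_G\frac{(u(z)-u(x))^2}{|z-x|^{d+s}}\,m_s(x)\di x\di z,
 \qquad m_s(x):=\frac{1-s}{d_x^s},\qquad G\subset\Omega\times\Omega^c.
\end{equation}
For the trace, $G$ consists of the pairs whose connecting segment leaves
$\Omega$ transversally. A Hardy inequality on lines bounds $\CC_s(u;G)$ by the
energy, and the triangle inequality then bounds the trace norm. For the
extension, we minimize $\CC_s(u;\Omega\times\Omega^c)$ subject to $u=g$ on
$\Omega^c$. This can be done for each $z\in\Omega$ separately, and the
minimizer is the weighted mean
\begin{equation}\label{eq:ext}
 \Ext g(z):=\frac1{W_s(z)}\int_{\Omega^c}\frac{g(x)\,m_s(x)}{|z-x|^{d+s}}\di x,
 \qquad W_s(z):=\int_{\Omega^c}\frac{m_s(x)}{|z-x|^{d+s}}\di x.
\end{equation}

For completeness we also deduce the companion result \cite[Theorem 1.4]{GH} on
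the limit $s\to1-$. It plays no role in the proof of Theorem~\ref{th:main}.

\begin{theorem}\label{th:conv}
Let $\Omega$ be a bounded Lipschitz domain, and let
$g\in H^1(\overline{\Omega}^{\,c})$ have the classical trace $\gamma g$. Then,
as $s\to1-$,
\[
 \norm{g}_{\Lt}\to\norm{\gamma g}_{L^2(\partial\Omega)}
 \qquad\text{and}\qquad
 [g]_{\Ts}\to[\gamma g]_{H^{1/2}(\partial\Omega)}.
\]
\end{theorem}

\subsection{Related literature}
Dyda and Kassmann \cite{DK} described the traces of $\Vs$ by means of Whitney
decompositions. Bogdan, Grzywny, Pietruska-Pa{\l}uba and Rutkowski \cite{BGPR}
described them by a Douglas identity for the Poisson extension. Neither work
gives an explicit norm that is robust as $s\to1-$.

Grube and Hensiek \cite{GH} start from the Douglas identity. They compare its
kernel with $k_s$ through a case analysis based on Chen's Poisson kernel
estimates \cite{Chen}, which is why they need a $C^{1,1}$ boundary. Their
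weighted $L^2$ bound has a separate proof. It uses the fractional Hardy
inequality for small $s$, and for large $s$ it uses Sobolev extension,
flattening of the boundary and the Fourier transform.

Grube and Kassmann \cite{GK} gave a second proof, which covers Lipschitz
domains and all exponents $1<p<\infty$, for $s$ bounded away from $0$. Their
trace estimate goes through Bessel potential spaces and interpolation. Their
extension, modelled on work of Jonsson and Wallin, glues local means of $g$ by
a Whitney partition of unity. Thus the passage to Lipschitz domains, in both
theorems above, is due to them. So is the idea of extending $g$ by means
against a weight that behaves like $m_s$. We treat only $p=2$. For general
L\'evy kernels, the convergence of abstractly defined trace spaces was recently
studied by Foghem \cite{Fog}.

Our argument borrows the following ideas. The integral \eqref{eq:C} is an
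analogue of Van Schaftingen's trace conjunction integral \cite{VS}, with $m_s$
in place of the surface measure of a half-space. The route from a Hardy
inequality to such an integral, and on to the trace seminorm, appears in that
paper. Absorption arguments for fractional Hardy inequalities were devised by
Brezis, Mironescu and Ponce, see \cite[Section 3]{VS}. The reduction to lines
is that of Loss and Sloane \cite{LS}, who follow Davies. Formula
\eqref{eq:ext} is an inverse distance weighting in the sense of Shepard
\cite{She}. Frerick, Vollmann and Vu \cite[Section 5]{FVV} use the same kind of
normalized weight for nonlocal traces and extensions, but build it from the
jump kernel itself.

What we add is Lemma~\ref{lem:hardy}, which treats all $s\in(0,1)$ at once and
loses nothing as $s\to1-$, and the observation that the minimizer
\eqref{eq:ext} is already a robust extension.

\subsection{Outline}
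Section~\ref{sec:prelim} contains the notation and two geometric lemmas.
Theorem~\ref{th:main} is proved in Section~\ref{sec:main}, without appeal to
any of the results just cited. Section~\ref{sec:conv} contains the proof of
Theorem~\ref{th:conv}.

\section{Preliminaries}\label{sec:prelim}
The constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$
and $\Omega$, and never on $s\in(0,1)$. Functions are Borel measurable, balls
are open, and $D:=\diam\Omega$. Since $|\partial\Omega|=0$, we may assume
$d_x>0$ in Lebesgue integrals. We write
$m_s(A):=\int_{A\setminus\Omega}m_s(x)\di x$. From
$(1-s)\Gamma(1-s)=\Gamma(2-s)$ we get $\kappa_{d,s}\asymp s(1-s)$, and hence
\begin{equation}\label{eq:E}
 [u]_{\Vs}^2\asymp s\,\CE_s(u),\qquad
 \CE_s(u):=(1-s)\int_\Omega\int_{\BR^d}
 \frac{(u(z)-u(w))^2}{|z-w|^{d+2s}}\di w\di z.
\end{equation}

As $\Omega$ is a bounded Lipschitz domain, there are $R\in(0,1]$ and
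$\Lambda\ge1$ with the following property. Each $\xi\in\partial\Omega$ is the
origin of Cartesian coordinates $x=(x',x_d)$ in which
\[
 \Omega\cap B_R(0)=\{h<0\}\cap B_R(0),\qquad h(x)=x_d-\phi(x'),
\]
where $h:\BR^d\to\BR$ is $\Lambda$-Lipschitz and $h(0)=0$. Put
$r_0:=R/(6\Lambda)$. For $x\in B_{r_0}(0)$, both $x-h(x)e_d$ and the boundary
points nearest to $x$ lie in $\partial\Omega\cap B_R(0)=\{h=0\}\cap B_R(0)$.
Therefore
\begin{equation}\label{eq:height}
 d_x\le|h(x)|\le\Lambda d_x\qquad\text{for }x\in B_{r_0}(0).
\end{equation}

Next let $\rho=\rho(x,y):=|x-y|+d_x+d_y$. Since
$d_x+d_y\le\rho\le D+2d_x+2d_y$, we have
\begin{equation}\label{eq:k}
 k_s(x,y)=\tau_s(x)\tau_s(y)\Big(\frac{(1+d_x)(1+d_y)}{\rho+d_xd_y}\Big)^d
 \asymp
 \begin{cases}
  m_s(x)m_s(y)\,\rho^{-d}&\text{if }\rho\le r_0,\\
  \tau_s(x)\tau_s(y)&\text{if }\rho>r_0.
 \end{cases}
\end{equation}

\begin{lemma}\label{lem:measure}
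Let $\xi\in\partial\Omega$ and $z\in\Omega$.
\begin{enumerate}[(a)]
\item $m_s(B_r(\xi))\lesssim r^{d-s}$ for $0<r\le r_0$, and
      $m_s(B_r(\xi))\gtrsim r^{d-s}$ for $0<r\le D$.
\item $\int_{\Omega^c}\tau_s(x)\di x\lesssim s^{-1}$.
\item $W_s(z)\gtrsim s^{-1}d_z^{-2s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $r\le r_0$. The shear $x\mapsto(x',h(x))$ is bi-Lipschitz, preserves
volume and fixes the origin. So the image of $B_r(0)\setminus\Omega$ lies
between two boxes of the form $(-a,a)^{d-1}\times[0,a)$ with $a\asymp r$. Now
\eqref{eq:height} and $(1-s)\int_0^at^{-s}\di t=a^{1-s}$ give
$m_s(B_r(\xi))\asymp r^{d-s}$. The lower bound extends to $r\le D$ by
monotonicity.

(b) Finitely many balls of radius $r_0$ centered on $\partial\Omega$ cover
$\{d_x<r_0/2\}$, and $\tau_s\le m_s$. Outside this set
$\tau_s(x)\lesssim(1+|x|)^{-d-2s}$.

(c) Choose $\xi$ nearest to $z$, so that $B_{r/2}(\xi)\subset B_r(z)$ for
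$r\ge2d_z$. By (a),
\[
 W_s(z)\ge(2d_z)^{-d-s}m_s(B_{d_z}(\xi))\gtrsim d_z^{-2s}.
\]
The proof of (a) also gives $|B_r(\xi)\setminus\Omega|\gtrsim r^d$ for
$r\le r_0$. This persists for all $r>0$ because $\Omega$ is bounded. Hence
$m_s(B_r(\xi))\gtrsim(1-s)r^{d-s}$ for all $r>0$, and
\[
 W_s(z)=(d+s)\int_0^\infty\frac{m_s(B_r(z))}{r^{d+s+1}}\di r
 \gtrsim(1-s)\int_{2d_z}^\infty\frac{\di r}{r^{1+2s}}
 \asymp\frac{1-s}{s}\,d_z^{-2s}.
\]
Add the two lower bounds.
\end{proof}

For $z\in\Omega$ and $x\in\Omega^c$, let $p$ be the first point of $\Omega^c$
on the segment from $z$ to $x$, and put
\[
 \ell(z,x):=|x-p|.
\]
The function $\ell$ is upper semicontinuous, and $d_x\le\ell(z,x)\le|z-x|$.
With $M:=3\Lambda+D/r_0$, we define the set of \emph{transversal pairs} and its
sections by
\[
 T:=\{(z,x)\in\Omega\times\Omega^c\mid\ell(z,x)\le Md_x\},\qquad
 T_x:=\{z\mid(z,x)\in T\}.
\]
If $d_x\ge r_0$, then $T_x=\Omega$, because $|z-x|\le d_x+D$. The next lemma
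provides transversal pairs near the boundary.

\begin{lemma}\label{lem:ball}
For $\xi\in\partial\Omega$ and $0<r\le r_0$ there is a ball $B$ of radius $r$
such that $B\subset T_x\cap B_{6\Lambda r}(x)$ for every
$x\in B_r(\xi)\setminus\Omega$.
\end{lemma}

\begin{proof}
In the coordinates at $\xi$, take $B:=B_r(-4\Lambda re_d)\subset B_R(0)$. On
$B$ we have $h<-3\Lambda r$, so $B\subset\Omega$. Let $z\in B$ and
$x\in B_r(0)\setminus\Omega$. Then $x-z=4\Lambda re_d+e$ with $|e|<2r$, and in
particular $|x-z|<6\Lambda r$. The exit point $p$ lies in
$\partial\Omega\cap B_R(0)$, so $h(p)=0$. Write $x-p=t(x-z)$ with $t\ge0$. By
\eqref{eq:height},
\[
 \Lambda d_x\ge h(x)-h(p)\ge t\,(4\Lambda r-\Lambda|e|)
 \ge\tfrac13\,t\,|x-z|=\tfrac13\,\ell(z,x).\qedhere
\]
\end{proof}

\section{Trace and Extension}\label{sec:main}

\subsection{A Hardy inequality along lines}
We imitate the proof of Hardy's inequality by integration by parts, with a
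dilation by $1-\lambda$ in place of the derivative. Averaging over $\lambda$
then produces both the fractional energy and the factor $1-s$ that is needed
for robustness.

\begin{lemma}\label{lem:hardy}
Let $s\in(0,1)$, $0<L<\infty$ and $f:(-\infty,L)\to\BR$. Then
\[
 \int_0^L\int_0^\infty\frac{(f(r)-f(-t))^2}{t^s\,(t+r)^{1+s}}\di t\di r
 \le\frac{32}{s^3}\int_0^L\int_{-\infty}^r
 \frac{(f(r)-f(q))^2}{(r-q)^{1+2s}}\di q\di r.
\]
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Then $f\in L^2(0,L)$ by
Fubini's theorem. Fix $t>0$ and $\lambda\in(0,\frac12)$. Put
$\theta:=1-\lambda$ and $v:=f-f(-t)$, and consider the finite integrals
\[
 A:=\int_0^L\frac{v(r)^2}{(t+r)^{1+s}}\di r,\qquad
 B:=\int_0^L\frac{t\,v(r)^2}{(t+r)^{2+s}}\di r,\qquad
 N:=\int_0^L\frac{(f(r)-f(\theta r))^2}{(t+r)^{1+s}}\di r.
\]
We have $\theta^s\le1-s\lambda$ and $\theta t+r=(t+r)(1-\eta)$ with
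$\eta:=\lambda t/(t+r)\le\frac12$. Moreover
$(1-\eta)^{-1-s}\le(1-\eta)^{-2}\le1+6\eta$ by convexity. So a change of
variables gives
\[
 \int_0^L\frac{v(\theta r)^2}{(t+r)^{1+s}}\di r
 =\int_0^{\theta L}\frac{\theta^s\,v(r)^2}{(\theta t+r)^{1+s}}\di r
 \le(1-s\lambda)A+6\lambda B.
\]
Using $a^2-b^2\le2a(a-b)\le\frac{s\lambda}{2}a^2+\frac{2}{s\lambda}(a-b)^2$, we
obtain
\[
 s\lambda A-6\lambda B
 \le\int_0^L\frac{v(r)^2-v(\theta r)^2}{(t+r)^{1+s}}\di r
 \le\frac{s\lambda}{2}A+\frac{2}{s\lambda}N,
 \qquad\text{so}\qquad
 A\le\frac{12}{s}B+\frac{4}{s^2\lambda^2}N.
\]
Multiply by $t^{-s}$ and integrate over $t>0$. Note that
$t^{1-s}(t+r)^{-2-s}\le(t+r)^{-1-2s}$ and, splitting the integral at $t=r$,
\[
 \int_0^\infty\frac{\di t}{t^s(t+r)^{1+s}}
 \le\Big(\frac1{1-s}+\frac1{2s}\Big)r^{-2s}\le\frac{r^{-2s}}{s(1-s)}.
\]
Hence, for every $\lambda\in(0,\frac12)$, the left-hand side of the lemma is at
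most
\[
 \frac{12}{s}\int_0^L\int_{-\infty}^0\frac{(f(r)-f(q))^2}{(r-q)^{1+2s}}\di q\di r
 +\frac{4}{s^3(1-s)}\int_0^L
 \frac{(f(r)-f(r-\lambda r))^2}{\lambda^2\,r^{2s}}\di r.
\]
Average over $\lambda\in(0,\frac12)$ with the probability density
$2^{3-2s}(1-s)\lambda^{1-2s}\le8(1-s)\lambda^{1-2s}$. The factors $1-s$ cancel.
After the substitution $q=r-\lambda r$, the second term is at most
\[
 \frac{32}{s^3}\int_0^L\int_{r/2}^r
 \frac{(f(r)-f(q))^2}{(r-q)^{1+2s}}\di q\di r.\qedhere
\]
\end{proof}

The passage to $d$ dimensions uses no regularity of $\partial\Omega$.

\begin{proposition}\label{prop:hardy}
For every $s\in(0,1)$ and $u:\BR^d\to\BR$,
\[
 (1-s)\int_\Omega\int_{\Omega^c}
 \frac{(u(z)-u(x))^2}{\ell(z,x)^s\,|z-x|^{d+s}}\di x\di z
 \le\frac{32}{s^3}\,\CE_s(u).
\]
In particular, $\CC_s(u;T)\lesssim s^{-4}[u]_{\Vs}^2$.
\end{proposition}

\begin{proof}
For $F\ge0$, polar coordinates around $z$ and Fubini's theorem give
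\[
 \int_\Omega\int_{\BR^d}\frac{F(z,x)}{|z-x|^{d-1}}\di x\di z
 =\int_{S^{d-1}}\int_{\omega^\perp}\int_{\{r\,|\,y+r\omega\in\Omega\}}
 \int_{-\infty}^rF(y+r\omega,y+q\omega)\di q\di r\di y\di\omega.
\]
Rewrite both sides of the asserted inequality in this way, and fix $\omega$ and
$y$. The set $\{r\mid y+r\omega\in\Omega\}$ is the union of its countably many
components, which are bounded open intervals. Let $(a,b)$ be one of them and
let $z=y+r\omega$ with $r\in(a,b)$. If $x=y+q\omega\in\Omega^c$ and $q<r$, then
$q\le a$ and $\ell(z,x)=a-q$. So Lemma~\ref{lem:hardy}, applied with $L=b-a$
and $f=u(y+(a+\cdot\,)\omega)$, bounds the contribution of $(a,b)$ to the
left-hand side by its contribution to the right-hand side. Sum over the
components and integrate in $y$ and $\omega$.

The last claim follows from \eqref{eq:E}, since $d_x^{-s}\le M\ell(z,x)^{-s}$
on $T$.
\end{proof}

\subsection{Trace and extension operators}

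\begin{proof}[Proof of Theorem \ref{th:main} (1)]
Let $u\in\Vs$.

\smallskip
\textbf{$L^2$-part:} We have $|T_x|\gtrsim1$ for all $x\in\Omega^c$. Indeed,
this follows from Lemma~\ref{lem:ball} with $r=r_0$ if $d_x<r_0$, and otherwise
$T_x=\Omega$. Averaging over $z\in T_x$ gives
\[
 u(x)^2\lesssim\int_{T_x}(u(z)-u(x))^2\di z+\norm{u}_{L^2(\Omega)}^2.
\]
For $z\in\Omega$ we have $|z-x|\lesssim1+d_x$, and thus
$\tau_s(x)\lesssim m_s(x)|z-x|^{-d-s}$. Integrating against $\tau_s$ and using
Lemma~\ref{lem:measure}(b), we get
\begin{equation}\label{eq:traceL2}
 \norm{u}_{\Lt}^2\lesssim\CC_s(u;T)+s^{-1}\norm{u}_{L^2(\Omega)}^2.
\end{equation}

\textbf{Seminorm-part:} By \eqref{eq:k} and Lemma~\ref{lem:measure}(b), the
pairs with $\rho(x,y)>r_0$ contribute at most a constant times
$s^{-1}\norm{u}_{\Lt}^2$ to $[u]_{\Ts}^2$.

Now let $\rho=\rho(x,y)\le r_0$, and let $\xi$ be a boundary point nearest to
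$x$. Then $x,y\in B_\rho(\xi)$. Average the inequality
$(u(x)-u(y))^2\le2(u(z)-u(x))^2+2(u(z)-u(y))^2$ over $z$ in the ball from
Lemma~\ref{lem:ball} with $r=\rho$. This gives
\[
 (u(x)-u(y))^2\lesssim\rho^{-d}\big(F(x,\rho)+F(y,\rho)\big),\qquad
 F(x,r):=\int_{T_x\cap B_{6\Lambda r}(x)}(u(z)-u(x))^2\di z.
\]
By \eqref{eq:k}, symmetry and Fubini's theorem, these pairs contribute at most
a constant times
\[
 \iint_T(u(z)-u(x))^2
 \bigg(\int_{\{y\in\Omega^c\,|\,|z-x|/(6\Lambda)\le\rho(x,y)\le r_0\}}
 \frac{m_s(y)}{\rho(x,y)^{2d}}\di y\bigg)m_s(x)\di x\di z.
\]
Put $r_j:=2^{-j}r_0$ for $j\ge0$. The points $y$ with
$r_j/2<\rho(x,y)\le r_j$ lie in $B_{r_j}(\xi)$. By Lemma~\ref{lem:measure}(a),
the inner integral is therefore at most a constant times
\[
 \sum_{j:\ r_j\ge|z-x|/(6\Lambda)}r_j^{-d-s}\lesssim|z-x|^{-d-s}.
\]
Hence $[u]_{\Ts}^2\lesssim\CC_s(u;T)+s^{-1}\norm{u}_{\Lt}^2$. Together with
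\eqref{eq:traceL2} and Proposition~\ref{prop:hardy}, this yields
$\norm{\Tr u}_{\Ts}^2\lesssim s^{-5}\norm{u}_{\Vs}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (2) and (3)]
Let $g\in\Ts$. Fix $z\in\Omega$. Since $|z-x|\ge\max\{d_z,d_x\}$ for
$x\in\Omega^c$, the function $m_s(x)|z-x|^{-d-s}$ is bounded by a multiple of
$\tau_s(x)$, the factor depending on $z$. Thus $W_s(z)<\infty$, and $g$ is
square integrable with respect to the probability density
\[
 Q(z,x):=\frac{m_s(x)}{W_s(z)\,|z-x|^{d+s}},\qquad x\in\Omega^c.
\]
Define $u=\Ext g$ by $u:=g$ on $\Omega^c$ and, as in \eqref{eq:ext}, by
$u(z):=\int_{\Omega^c}g(x)Q(z,x)\di x$ for $z\in\Omega$. Then $\Ext$ is linear
and (3) holds. By Lemma~\ref{lem:measure}(c),
\begin{equation}\label{eq:Q}
 Q(z,x)\lesssim\frac{s\,d_z^{2s}}{|z-x|^{d+s}}\,m_s(x)
 \le s\,|z-x|^{s-d}\,m_s(x).
\end{equation}

\textbf{$L^2$-part:} We integrate \eqref{eq:Q} over $z\in\Omega$. For $d_x\ge1$
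we use the first bound and $|z-x|\ge d_x$. For $d_x<1$ we use the second bound
and $\Omega\subset B_{D+1}(x)$. In both cases
\begin{equation}\label{eq:Qint}
 \int_\Omega Q(z,x)\di z\lesssim\tau_s(x).
\end{equation}
Jensen's inequality now gives
$\norm{u}_{L^2(\Omega)}^2\lesssim\norm{g}_{\Lt}^2$.

\smallskip
\textbf{Seminorm-part:} Write $\CC:=\CC_s(u;\Omega\times\Omega^c)$. By
\eqref{eq:E}, it suffices to prove
\begin{equation}\label{eq:chain}
 \CE_s(u)\lesssim\CC\lesssim[g]_{\Ts}^2.
\end{equation}
We have $\CC=\int_\Omega W_s(z)\Var(z)\di z$, where
\[
 \Var(z):=\int_{\Omega^c}(g(x)-u(z))^2Q(z,x)\di x
 =\frac12\int_{\Omega^c}\int_{\Omega^c}(g(x)-g(y))^2Q(z,x)Q(z,y)\di x\di y.
\]

We start with the second inequality in \eqref{eq:chain}. By symmetry in $x$ and
$y$,
\[
 \CC\le\int_{\Omega^c}\int_{\Omega^c}(g(x)-g(y))^2J(x,y)\di x\di y,\qquad
 J(x,y):=\int_{\{z\in\Omega\,|\,|z-x|\le|z-y|\}}
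 \frac{Q(z,x)\,m_s(y)}{|z-y|^{d+s}}\di z.
\]
In the last integral $\rho=\rho(x,y)\le2|z-x|+2|z-y|\le4|z-y|$. If $\rho>r_0$,
then $|z-y|\gtrsim1+d_y$, and \eqref{eq:Qint} gives
$J(x,y)\lesssim\tau_s(x)\tau_s(y)$. If $\rho\le r_0$, then \eqref{eq:Q} gives
\[
 \frac{J(x,y)}{m_s(x)m_s(y)}
 \lesssim\int_{\BR^d}\frac{s\,|z-x|^{s-d}}{\max\{|z-x|,\rho\}^{d+s}}\di z
 =|S^{d-1}|\Big(1+\frac sd\Big)\rho^{-d}.
\]
So $J\lesssim k_s$ by \eqref{eq:k}, as required.

For the first inequality in \eqref{eq:chain}, we divide the pairs
$(z,w)\in\Omega\times\BR^d$ in $\CE_s(u)$ into three classes.

\smallskip
\textbf{Case 1: $w\in\Omega^c$.} Here $(1-s)|z-w|^{-s}\le m_s(w)$, so these
pairs contribute at most $\CC$.

\smallskip
\textbf{Case 2: $w\in\Omega$ and $|z-w|\le\frac12\max\{d_z,d_w\}$.} By symmetry
we may assume $\delta:=|z-w|/d_z\le\frac12$. For all $x\in\Omega^c$, the ratio
$|w-x|/|z-x|$ lies in $[1-\delta,1+\delta]$. Hence $Q(w,x)/Q(z,x)$ lies between
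$(\frac{1-\delta}{1+\delta})^{d+s}$ and its reciprocal, and so
$|Q(w,x)-Q(z,x)|\lesssim\delta\,Q(z,x)$. By the Cauchy--Schwarz inequality,
\[
 (u(w)-u(z))^2
 =\Big(\int_{\Omega^c}(g(x)-u(z))\big(Q(w,x)-Q(z,x)\big)\di x\Big)^2
 \lesssim\frac{|z-w|^2}{d_z^2}\Var(z).
\]
These pairs contribute at most a constant times $\CC$, because by
Lemma~\ref{lem:measure}(c)
\[
 \frac{1-s}{d_z^2}\int_{B_{d_z/2}(z)}|z-w|^{2-d-2s}\di w
 \lesssim d_z^{-2s}\lesssim W_s(z).
\]

\textbf{Case 3: $w\in\Omega$ and $r:=|z-w|>\frac12\max\{d_z,d_w\}$.} Let $\xi$
be a boundary point nearest to $z$. Then
$B_r(\xi)\subset B_{4r}(z)\cap B_{4r}(w)$, and $m_s(B_r(\xi))\gtrsim r^{d-s}$
by Lemma~\ref{lem:measure}(a). Compare $u(z)$ and $u(w)$ with $g(x)$, and
average over $x\in B_r(\xi)\setminus\Omega$ with the weight $m_s$. This gives
\[
 (u(z)-u(w))^2\lesssim r^{s-d}\big(H(z,r)+H(w,r)\big),\qquad
 H(z,r):=\int_{B_{4r}(z)\setminus\Omega}(u(z)-g(x))^2m_s(x)\di x.
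\]
By symmetry and Fubini's theorem, these pairs contribute at most a constant
times
\[
 \int_\Omega\int_{\Omega^c}(u(z)-g(x))^2
 \bigg(\int_{\{|z-w|>|z-x|/4\}}\frac{\di w}{|z-w|^{2d+s}}\bigg)
 m_s(x)\di x\di z\lesssim\CC.
\]
This proves \eqref{eq:chain} and completes the proof of Theorem~\ref{th:main}.
\end{proof}

\section{Convergence of trace spaces}\label{sec:conv}
Here we follow the scheme of \cite[Section 4]{GH}: reduce to smooth functions,
show that $\tau_s(x)\di x$ tends to $\sigma$, and cut off the diagonal. We use
three classical facts. Every $g\in H^1(\overline{\Omega}^{\,c})$ extends to a
function in $H^1(\BR^d)$, see \cite[Chapter VI]{Stein}. The trace
$\gamma:H^1(\BR^d)\to H^{1/2}(\partial\Omega)$ is bounded, see \cite{Gag}.
Finally, the Fourier representation of the fractional seminorm
\cite[Proposition 3.4]{DPV} gives
$[g]_{\Vs}^2\le\int_{\BR^d}|\zeta|^{2s}|\hat g(\zeta)|^2\di\zeta
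\le\norm{g}_{H^1(\BR^d)}^2$.

\begin{proof}[Proof of Theorem \ref{th:conv}]
Let $s\ge\frac12$ and extend $g$ to $H^1(\BR^d)$. By
Theorem~\ref{th:main}(1) and the facts above, the four seminorms in the
statement are bounded by a constant times $\norm{g}_{H^1(\BR^d)}$, uniformly in
$s$. By density we may assume $g\in C_c^\infty(\BR^d)$.

\smallskip
\textbf{$L^2$-part:} We claim that
$\int_{\Omega^c}f\tau_s\di x\to\int_{\partial\Omega}f\di\sigma$ for every
bounded continuous $f$. The choice $f=g^2$ then gives the first limit. The
integral of $\tau_s$ over $\{d_x\ge r_0/2\}$ is $O(1-s)$. So, by a partition of
unity, we may assume that $f$ is supported in a ball $B_{r_0}(\xi)$ with
$\xi\in\partial\Omega$. In the coordinates at $\xi$, substitute
$x=(x',\phi(x')+t)$ and $t=\theta^{1/(1-s)}$. Then
\[
 \int_{\Omega^c}f\tau_s\di x=\int_{\BR^{d-1}}\int_0^1
 \frac{f(x)}{(1+d_x)^{d+s}}\Big(\frac{t}{d_x}\Big)^s\di\theta\di x'.
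\]
By \eqref{eq:height}, $1\le t/d_x\le\Lambda$ on the support of $f$. For fixed
$\theta\in(0,1)$ we have $t\to0$ as $s\to1-$. By Rademacher's theorem, $\phi$
is differentiable at almost every $x'$. For such $x'$, the graph of $\phi$ over
$\{y'\mid|y'-x'|\le t\}$ is within $o(t)$ of its tangent plane. Hence
$t/d_x\to(1+|\nabla\phi(x')|^2)^{1/2}$ whenever $(x',\phi(x'))\in B_{r_0}(0)$.
Dominated convergence proves the claim.

\smallskip
\textbf{Seminorm-part:} By the claim, the product measures
$\tau_s(x)\tau_s(y)\di x\di y$ converge weakly to $\sigma\otimes\sigma$. By
\eqref{eq:k},
\[
 [g]_{\Ts}^2=\int_{\Omega^c}\int_{\Omega^c}\Psi(x,y)\tau_s(x)\tau_s(y)\di x\di y,
 \qquad
 \Psi(x,y):=(g(x)-g(y))^2\Big(\frac{(1+d_x)(1+d_y)}{\rho+d_xd_y}\Big)^d.
\]
The function $\Psi$ does not depend on $s$, is continuous where $\rho>0$, and
satisfies $\Psi\le C_g\min\{\rho,1\}^{2-d}$ with a constant
$C_g=C(g,d,\Omega)$. On $\partial\Omega\times\partial\Omega$ it equals
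$(g(x)-g(y))^2|x-y|^{-d}$.

Let $\chi$ be continuous and nondecreasing, with $\chi=0$ on $[0,\frac12]$ and
$\chi=1$ on $[1,\infty)$. For $0<\varepsilon\le r_0$, the function
$\Psi_\varepsilon:=\chi(\rho/\varepsilon)\Psi$ is bounded and continuous. Its
integral therefore tends to $\iint\Psi_\varepsilon\di\sigma\di\sigma$ as
$s\to1-$. For the remainder we split $\{\rho\le\varepsilon\}$ dyadically, as in
the proof of Theorem~\ref{th:main}(1). Lemma~\ref{lem:measure}(a) and (b) give
\[
 0\le\int_{\Omega^c}\int_{\Omega^c}(\Psi-\Psi_\varepsilon)\,
 \tau_s(x)\tau_s(y)\di y\di x
 \lesssim C_g\sum_{j\ge0}(2^{-j}\varepsilon)^{2-s}\lesssim C_g\,\varepsilon.
\]
Let first $s\to1-$ and then $\varepsilon\to0$. By monotone convergence,
$\iint\Psi_\varepsilon\di\sigma\di\sigma\to
[\gamma g]_{H^{1/2}(\partial\Omega)}^2$, and the second limit follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGPR} K.~Bogdan, T.~Grzywny, K.~Pietruska-Pa{\l}uba and A.~Rutkowski,
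\emph{Extension and trace for nonlocal operators},
J. Math. Pures Appl. \textbf{137} (2020), 33--69.

\bibitem{Chen} Z.-Q.~Chen,
\emph{Multidimensional symmetric stable processes},
Korean J. Comput. Appl. Math. \textbf{6} (1999), 227--266.

\bibitem{DPV} E.~Di~Nezza, G.~Palatucci and E.~Valdinoci,
\emph{Hitchhiker's guide to the fractional Sobolev spaces},
Bull. Sci. Math. \textbf{136} (2012), 521--573.

\bibitem{DK} B.~Dyda and M.~Kassmann,
\emph{Function spaces and extension results for nonlocal Dirichlet problems},
J. Funct. Anal. \textbf{277} (2019), 108134.

\bibitem{Fog} G.~Foghem,
\emph{Optimal stability of complement value problems for $p$-L\'evy operators},
arXiv:2605.13389.

\bibitem{FVV} L.~Frerick, C.~Vollmann and M.~Vu,
\emph{The nonlocal Neumann problem}, arXiv:2208.04561.

\bibitem{Gag} E.~Gagliardo,
\emph{Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi
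di funzioni in $n$ variabili},
Rend. Sem. Mat. Univ. Padova \textbf{27} (1957), 284--305.

\bibitem{GH} F.~Grube and T.~Hensiek,
\emph{Robust nonlocal trace spaces and Neumann problems},
Nonlinear Anal. \textbf{241} (2024), 113481. Numbering as in arXiv:2209.04397.

\bibitem{GK} F.~Grube and M.~Kassmann,
\emph{Robust nonlocal trace and extension theorems}, arXiv:2305.05735.

\bibitem{LS} M.~Loss and C.~Sloane,
\emph{Hardy inequalities for fractional integrals on general domains},
J. Funct. Anal. \textbf{259} (2010), 1369--1379.

\bibitem{She} D.~Shepard,
\emph{A two-dimensional interpolation function for irregularly-spaced data},
Proc. 23rd ACM National Conference (1968), 517--524.

\bibitem{Stein} E.~M.~Stein,
\emph{Singular integrals and differentiability properties of functions},
Princeton University Press, 1970.

\bibitem{VS} J.~Van~Schaftingen,
\emph{Trace conjunction inequalities}, arXiv:2502.18140.

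\end{thebibliography}
\end{document}
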